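# A short proof of Inoue's theorem on the toric non-archimedean μ-entropy, with Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue proved that the free μ-energy on a simple polytope has a minimizer at every temperature $T$. He also proved uniqueness statements for $T\ge0$, and boundedness and continuity for $T=0$ in dimension two. We give a short, self-contained proof of the whole theorem. The point is that deleting the steep pieces of a piecewise affine competitor lowers its energy, so that existence and regularity follow together from the Arzelà–Ascoli theorem. The proof works on any convex body, and it shows that all minimizers are Lipschitz, in every dimension and at every temperature.

## 1. Introduction

### The problem

Let $P\subset\mathbb R^n$ be a compact convex set with nonempty interior, and let $\mu$ be a positive multiple of Lebesgue measure on $P$. Let $\sigma$ be a finite Borel measure on $\partial P$ that dominates a positive multiple of the surface measure $dS$.

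A *system* in the sense of Inoue [I] is the special case in which $P$ is a simple polytope and $\sigma$ is a positive multiple of $dS$ on each facet. His functionals do not change when $\mu$ and $\sigma$ are both divided by $\mu(P)$, so we assume $\mu(P)=1$.

A *state* is a function $u=e^q$, where $q:P\to(-\infty,\infty]$ is convex and lower semicontinuous, such that $\int_Pu\,d\mu=1$. For a fixed temperature $T\in\mathbb R$, put

$$
U(u)=\int_{\partial P}u\,d\sigma,\qquad H(u)=\int_Pu\log u\,d\mu,\qquad F(u)=U(u)+TH(u),
$$

with the convention that $F(u)=\infty$ if $H(u)=\infty$.

In the notation of [I], the states form $\mathcal M_{\rm NA}^{\exp,1}(P)$, and $U=U_{\mathcal P}$, $H=-S_{\mathcal P}$, $F=F_{\mathcal P}(T,\cdot)$. For the system of a polarized toric variety, $-2\pi F$ is, up to an additive constant, the non-archimedean $\mu^\lambda$-entropy with $\lambda=-2\pi T$.

### What was known

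**Theorem (Inoue [I, Theorem 1.1]).** *For every system and every $T\in\mathbb R$, the functional $F$ has a minimizer among all states that lies in $L^{n/(n-1)}(P)$. Moreover:*

1. *If $T>0$, the minimizer is unique.*
2. *If $T=0$, exactly one minimizer has the largest entropy $-H$ among all minimizers.*
3. *If $T=0$ and $n=2$, every minimizer is bounded and continuous.*

Inoue's existence proof starts from local estimates near the faces of a simple polytope. These are patched into a Rellich-type compactness theorem and a critical Sobolev-type inequality [I, §2]. He then uses a logarithmic Sobolev inequality and a semicontinuity argument [I, §3.1]. Part 3 needs a separate planar construction at a vertex [I, §3.3]. I know of no other proof, and of no stronger regularity result for this functional.

More is known for a different, quadratic problem, whose minimizer is Székelyhidi's optimal destabilizer [S]. Li, Lian and Sheng [LLS, §6] proved that this minimizer is bounded. Li, Sheng and Yao [LSY, Theorem 1] showed that the same proof bounds its gradient. That proof compares the minimizer with a truncation of bounded slope and shows that the two coincide.

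### What is new

**Theorem 1.** *Let $P,\mu,\sigma$ be as in the first paragraph, with $n\ge1$, and let $T\in\mathbb R$.*

**(a)** *$F$ attains its minimum among all states. The logarithm of every minimizer is $L$-Lipschitz on $P$, where $L$ depends only on $P$, $\sigma$ and an upper bound for $|T|$.*

**(b)** *If $T>0$, the minimizer is unique.*

**(c)** *If $T=0$, exactly one minimizer has the largest entropy $-H$ among all minimizers.*

By (a), minimizers are bounded and continuous, and in particular lie in $L^{n/(n-1)}$. So Theorem 1 contains all of Inoue's theorem. It also removes the assumption that $P$ is a simple polytope, and it strengthens part 3 to Lipschitz regularity for all $n$ and $T$.

The main contribution is the proof, given in Sections 2 and 3. One estimate for piecewise affine functions, Proposition 2, replaces both Inoue's compactness theory and his regularity argument. Apart from basic convexity and integration, we use only the divergence theorem and the Arzelà–Ascoli theorem. No result of [I], [LLS] or [LSY] is used in the proof.

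Several ingredients have precedents:

- Truncation of slopes is the device of [LLS, LSY]. Here it is applied with a uniform threshold before any minimizer is known to exist, and it must also absorb an entropy term of either sign.
- Comparing interior and boundary integrals along the radial vector field is standard in toric K-stability [D, ZZ].
- The short convexity argument for (b) and (c) is Inoue's.

## 2. Deleting the steep pieces

Put the origin at the barycentre of $P$, which is an interior point. Write $\int f$ for $\int_Pf\,d\mu$, and set

$$Df(x)=x\cdot\nabla f(x).$$

Every state has $H(u)\ge0$, because $u\log u\ge u-1$. We also apply the formulas for $U,H,F$ to unnormalized functions. If $v$ is positive and continuous and $Z=\int v$, then

$$
F(v/Z)=F(v)/Z-T\log Z. \tag{1}
$$

For a Lipschitz function $f\ge0$ and a point $z\in P$, the divergence theorem gives

$$
\int_P\big((x-z)\cdot\nabla f+nf\big)\,dx=\int_{\partial P}f\,(x-z)\cdot\nu\,dS\le\operatorname{diam}(P)\int_{\partial P}f\,dS,
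$$

where $\nu$ is the outer unit normal. Hence there is $c=c(P,\sigma)>0$ such that, for all such $f$ and $z$,

$$
\int(x-z)\cdot\nabla f\le c\,U(f),\qquad\text{and in particular}\qquad\int Df\le c\,U(f). \tag{2}
$$

Fix $\tau\ge|T|$. Choose $\varepsilon\in(0,1)$ with $c\tau\varepsilon\le\frac12$, and $r>0$ such that $(1-\varepsilon)P$ contains the closed ball of radius $r$ about $0$. Define positive constants

$$
b=\sigma(\partial P)+2,\qquad M=n\log(1/\varepsilon),\qquad A=2c(b+\tau M),
$$

$$
k=2c\big(b+2+\tau(2+A+M)\big),\qquad L=(M+A+k)/r.
$$

Let $\mathcal K$ be the set of states whose logarithm is $L$-Lipschitz. Call a state *polyhedral* if its logarithm is the maximum of finitely many affine functions.

**Proposition 2.** *For every polyhedral state $u$ there is $\hat u\in\mathcal K$ such that*

$$F(\hat u)+\|u-\hat u\|_{L^1}\le F(u).$$

*Proof.* We have $b=F(1)+2$ and $\|u-1\|_{L^1}\le2$. So if $F(u)>b$, we can take $\hat u=1$. Assume from now on that $F(u)\le b$, and write $u=e^q$.

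**Step 1: an upper bound for $q$.** For $x\in P$, the set $(1-\varepsilon)x+\varepsilon P$ lies in $P$, has measure $\varepsilon^n$, and has barycentre $(1-\varepsilon)x$. The mean of the convex function $u$ over this set is at most $\varepsilon^{-n}$. By Jensen's inequality,

$$
q\le M\quad\text{on }(1-\varepsilon)P. \tag{3}
$$

Convexity of $q$ gives, for almost every $x$ and all $z\in P$,

$$
q(x)\le q(z)+(x-z)\cdot\nabla q(x). \tag{4}
$$

Taking $z=(1-\varepsilon)x$, we get

$$
q\le M+\varepsilon\,Dq\quad\text{a.e.} \tag{5}
$$

**Step 2: a lower bound for $q$.** Multiply (5) and (4) by $u(x)$ and integrate in $x$. Since $u\nabla q=\nabla u$, inequality (2) gives

$$
H(u)\le M+\varepsilon c\,U(u),\qquad H(u)\le q(z)+c\,U(u)\quad(z\in P).
$$

By the first inequality,

$$b\ge F(u)\ge U(u)-\tau H(u)\ge\tfrac12U(u)-\tau M,$$

that is, $c\,U(u)\le A$. Since $H(u)\ge0$, the second inequality now shows that $q\ge-A$ on $P$.

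**Step 3: the deletion.** Write $q=\max_i\ell_i$ on $P$, with finitely many distinct affine functions $\ell_i$. By Step 2 we may include the constant $-A$ among them. Put

$$
p=\max\{\ell_i:\ \ell_i(0)\ge-A-k\},\qquad v=e^p,\qquad w=u-v,\qquad\delta=\int w.
$$

Then $-A\le p\le q$, so $w\ge0$ and $0\le\delta<1$. By (3), each retained $\ell_i$ satisfies $\ell_i(0)+r|\nabla\ell_i|\le M$. Hence $p$ is $L$-Lipschitz.

Discard the null set on which two of the $\ell_i$ agree. Near any other point, each of $p$ and $q$ coincides with a single $\ell_i$. If $w=0$ at that point, it is the same piece for both, so $Dw=0$. If $w>0$, the piece of $q$ has been deleted. Since $\ell-D\ell=\ell(0)$ for affine $\ell$, we then have

$$
q-Dq<-A-k\le p-Dp.
$$

Together with $-A\le p\le q$, this yields

$$
Dq\ge Dp\quad\text{and}\quad Dq\ge k\qquad\text{a.e. on }\{w>0\}. \tag{6}
$$

Consequently $Dw=u\,Dq-v\,Dp\ge w\,Dq$ almost everywhere on $P$. Applying (2) to $w$, we obtain

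$$
U(u)-U(v)\ge\frac1c\int w\,Dq. \tag{7}
$$

**Step 4: the energy drops.** The derivative of $t\log t$ is $1+\log t$. By (5), for $v\le t\le u$ we have $-A\le\log t\le M+\varepsilon Dq$. As $Dq>0$ where $w>0$, the mean value theorem gives

$$
|u\log u-v\log v|\le w\,(1+A+M+\varepsilon Dq)\quad\text{a.e.}
$$

Combine this with (7) and $\tau\varepsilon\le1/(2c)$, and then use (6) and the definition of $k$:

$$
F(u)-F(v)\ \ge\ \int w\Big(\frac{Dq}{2c}-\tau(1+A+M)\Big)\ \ge\ (b+2+\tau)\,\delta. \tag{8}
$$

Finally, normalize by setting $\hat u=v/(1-\delta)$. Then $\hat u\in\mathcal K$, and

$$\|u-\hat u\|_{L^1}\le\|u-v\|_{L^1}+\|\hat u-v\|_{L^1}=2\delta.$$

Using in turn (1), the inequality $|(1-\delta)\log(1-\delta)|\le\delta$, (8), and $F(u)\le b$, we get

$$
\begin{aligned}
(1-\delta)F(\hat u)&=F(v)-T(1-\delta)\log(1-\delta)\\
&\le F(v)+\tau\delta\\
&\le F(u)-(b+2)\delta\\
&\le(1-\delta)F(u)-2\delta.
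\end{aligned}
$$

Thus $F(\hat u)+2\delta\le F(u)$, which proves the proposition. ∎

## 3. Proof of Theorem 1

**(a)** If $e^q\in\mathcal K$, then $q$ vanishes somewhere, because $\int e^q=1$. Hence $|q|\le L\operatorname{diam}P$. By the Arzelà–Ascoli theorem, $\mathcal K$ is compact in the uniform norm. The functionals $U$ and $H$ are continuous on $\mathcal K$, so $F$ attains its minimum $m$ on $\mathcal K$. We claim that every state $u$ satisfies

$$
F(u)\ \ge\ m+\operatorname{dist}_{L^1}(u,\mathcal K). \tag{9}
$$

For polyhedral states this follows from Proposition 2. For a general state $u=e^q$ we may assume $F(u)<\infty$, so that $U(u)$ and $H(u)$ are finite.

The lower semicontinuous convex function $q$ is the supremum of its affine minorants [R, Theorem 12.1]. Since $P$ is bounded, those with rational coefficients suffice. Enumerate them, let $q_j$ be the maximum of the first $j$, and put $v_j=e^{q_j}$. Then $v_j\uparrow u$ at every point of $P$, including the boundary, and $|v_j\log v_j|\le1+|u\log u|$.

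By dominated convergence, $v_j\to u$ in $L^1$ and $F(v_j)\to F(u)$. Since $\int v_j\to1$, formula (1) shows that the same two limits hold for the polyhedral states $v_j/\int v_j$. Passing to the limit proves (9).

By (9), $m$ is the minimum of $F$ over all states. Also $\mathcal K$ is compact in $L^1$, so every minimizer agrees almost everywhere with an element of $\mathcal K$. Two states that agree almost everywhere agree everywhere. Indeed, they are continuous in the interior of $P$, and convexity and lower semicontinuity give $u(x)=\lim_{t\uparrow1}u(tx)$ for $x\in\partial P$. So every minimizer belongs to $\mathcal K$.

**(b) and (c)** A sum of log-convex functions is log-convex, by Hölder's inequality, so the states form a convex set. On the continuous states, $U$ is affine and $H$ is strictly convex. By (a), all minimizers are continuous.

If $T>0$, the midpoint of two distinct minimizers would have smaller $F$. This proves (b).

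If $T=0$, the minimizers form a nonempty convex set, which by (a) is a closed subset of the compact set $\mathcal K$. The continuous, strictly convex functional $H$ has exactly one minimum point on this set. This proves (c). ∎

## 4. Two complements

Nothing in this section is needed for Theorem 1.

**The mild regularity hypothesis.** Inoue leaves open whether the distinguished minimizers in (b) and (c) satisfy $\int_{\partial P}u^s\,d\sigma<\infty$ for some $s>1$. He shows in [I, §4.3.2] that this would imply his conjecture that every K-unstable system is *mild*, meaning that the entropy of the distinguished minimizer is strictly increasing in $T\ge0$. Theorem 1(a) verifies the hypothesis for every $s$. His stronger conjecture, that $\log u$ is piecewise affine, is not addressed here.

**Inoue's compactness theorem.** Our proof bypasses the auxiliary result [I, Theorem 1.2]. That result is of independent interest, and it too has a short proof, valid without the simplicity assumption.

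**Proposition 3.** *Let $P$ be any polytope, let $\sigma$ be a positive multiple of $dS$ on each facet, and put $n'=n/(n-1)\in(1,\infty]$. There is a constant $C$ such that every convex $u:P\to[0,\infty]$ satisfies*

$$\|u\|_{L^{n'}}\le C\,U(u).$$

*Any sequence of such functions with $U(u_j)$ bounded has a subsequence that converges in $L^s$, for all $s<n'$, to a uniquely determined nonnegative lower semicontinuous convex function in $L^{n'}$.*

*Proof.* On any segment, $u$ is at most the sum of its two end values. This gives the inequality for $n=1$.

For $n\ge2$, let $\pi_i:\mathbb R^n\to\mathbb R^{n-1}$ forget the $i$-th coordinate. Let $g_i(y)$ be the sum of the values of $u$ at the ends of the chord $P\cap\pi_i^{-1}(y)$, and $0$ if the chord is empty. Then $u\le g_i\circ\pi_i$ on $P$. Projections do not increase area, so $\int g_i\,dy\le\int_{\partial P}u\,dS$. Therefore

$$
\int_Pu^{n'}dx\le\int_{\mathbb R^n}\prod_{i=1}^n(g_i\circ\pi_i)^{\frac1{n-1}}dx\le\prod_{i=1}^n\Big(\int_{\mathbb R^{n-1}}g_i\,dy\Big)^{\frac1{n-1}}\le\Big(\int_{\partial P}u\,dS\Big)^{n'}.
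$$

The middle step is the Loomis–Whitney–Gagliardo inequality, which holds for all nonnegative measurable $g_i$ [B, Lemma 9.4].

Now suppose $U(u_j)$ is bounded. Then $(u_j)$ is bounded in $L^{n'}$, and the argument for (3) bounds it uniformly on $(1-\eta)P$ for each $\eta\in(0,1)$. Locally uniformly bounded convex functions are locally equi-Lipschitz, so a subsequence converges locally uniformly in the interior of $P$.

The limit lies in $L^{n'}$ by Fatou's lemma, and it has a unique lower semicontinuous convex extension to $P$ [R, §7]. By Hölder's inequality, the $L^s$ norms on $P\setminus(1-\eta)P$ tend to $0$ with $\eta$, uniformly in $j$. This gives convergence in $L^s$. ∎

## References

[B] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[D] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002), 289–349.

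[I] E. Inoue, *Toric non-archimedean μ-entropy and thermodynamical structure*, arXiv:2303.09090.

[LLS] A.-M. Li, Z. Lian and L. Sheng, *Extremal metrics on toric manifolds and homogeneous toric bundles*, arXiv:2110.08491.

[LSY] C. Li, L. Sheng and Y. Yao, *K-unstable toric varieties and secondary polytopes*, arXiv:2610.05179.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[S] G. Székelyhidi, *Optimal test-configurations for toric varieties*, J. Differential Geom. 80 (2008), 501–523.

[ZZ] B. Zhou and X. Zhu, *Relative K-stability and modified K-energy on toric manifolds*, Adv. Math. 219 (2008), 1327–1362.
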